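\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized torsion in arbitrary free products]
{Generalized torsion in arbitrary free products and torus decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Motegi and Teragaito showed that in a free product of torsion-free groups,
generalized torsion elements are conjugate into the factors.
We strengthen this theorem and extend it to factors with torsion.
Let $g$ be an element of any free product which is not conjugate into a factor,
and let $N \le \infty$ be the least order of a letter of its cyclic reduction.
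We prove that a product of fewer than $N$ conjugates of $g$ is never shorter than $g$,
and that if $g$ is a generalized torsion element of order $k<2N$,
then $g$ is a product of two elements of order $k$. Both ranges are optimal.
We also settle the question of these authors on torus decompositions:
the answer is yes for graph manifolds, and no in general.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

An element $g\ne1$ of a group is called a \emph{generalized torsion element}
if a product of $k$ conjugates of $g$ is trivial for some $k\ge1$.
The least such $k$ is its \emph{order} as a generalized torsion element.
When we speak simply of an element of order $k$, we mean the usual order.

Such elements obstruct bi-orderability. Motegi and Teragaito \cite{MT} conjectured
that they are the only obstruction among $3$--manifold groups, and this led
Ito, Motegi and Teragaito \cite{IMT} to study them under the prime and torus decompositions.
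(The conjecture has since been disproved by Cai and Clay \cite{CC}.)
The main result of \cite{IMT} says that a generalized torsion element in a free product of
\emph{torsion-free} groups is conjugate to a generalized torsion element of a factor.

Torsion produces further examples, as observed in \cite[Remark 1.4]{IMT}.
Indeed, for $g=xy$ we have
\begin{equation}
\label{flower}
(x^{k-1}gx^{1-k})\cdots(xgx^{-1})\,g=x^ky^k ,
\end{equation}
so a nontrivial product of two elements of order $k$ is a generalized torsion element
of order at most $k$. We show that, up to a sharp threshold, there are no other examples.

\begin{theorem}
\label{prime}
Let $M=M_1\sharp\cdots\sharp M_n$ be the prime decomposition of a compact orientable
$3$--manifold, and let $N\le\infty$ be the least order of a nontrivial element of $\pi_1(M)$.
A generalized torsion element of order $k<2N$ in $\pi_1(M)$ is either conjugate to a
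generalized torsion element of some $\pi_1(M_i)$, or a product of two elements of order $k$.
\end{theorem}

This is a consequence of two theorems on free products $G=G_1*\cdots*G_n$ of arbitrary groups.
For $g\in G$, let $\|g\|$ be the number of letters of a cyclically reduced word conjugate to $g$,
a letter being a nontrivial element of a factor.
We call $g$ \emph{elliptic} if it is conjugate into a factor, that is, if $\|g\|\le1$,
and \emph{hyperbolic} otherwise.
For hyperbolic $g$, let $N(g)\in\{2,3,\dots,\infty\}$ be the least order of a letter of that word.

The closest earlier result is due to Ivanov and Klyachko \cite{IK}.
Their theorem implies that a product of $k$ conjugates of a hyperbolic element $g$
is hyperbolic when $1\le k<N(g)$; see also Chen \cite{Chen}.
In that range we find the optimal lower bound for its length.

\begin{theorem}
\label{length}
Let $g=g_1\cdots g_L$ be a cyclically reduced word in a free product, with $L\ge2$.
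If $h$ is a product of $k$ conjugates of $g$ and $1\le k<N(g)$, then
\[ \|h\|\ge\|g\|. \]
If equality holds, then $h$ is conjugate to $g_1^{m_1}\cdots g_L^{m_L}$,
where $1\le m_i\le k$ for all $i$, and $m_i\ge2$ for some $i$ unless $k=1$.
\end{theorem}

For torsion-free factors this holds for every $k$, and the theorem of \cite{IMT} amounts to
the assertion $h\neq1$. The case of equality gives the following.

\begin{corollary}
\label{self}
In a free product of torsion-free groups, an element which is a product of two or more
of its own conjugates is conjugate into a factor.
\end{corollary}

Every generalized torsion element is such a product.
For left-orderable factors, Corollary~\ref{self} also follows from work of Chen and Lodha \cite{CL}.

Our main theorem passes the bound $N(g)$, and enters the range where hyperbolic
generalized torsion elements do exist.

\begin{theorem}
\label{main}
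Let $g$ be a hyperbolic element in a free product of arbitrary groups.
If $g$ is a generalized torsion element of order $k<2N(g)$,
then $g$ is a product of two elements of order $k$.
\end{theorem}

Together with \eqref{flower}, this is a classification: a hyperbolic element $g$ is a
generalized torsion element of order less than $2N(g)$ if and only if it is a product of
two elements of a common order less than $2N(g)$.
For related classifications, see \cite{HMT} on generalized torsion of order two in
$3$--manifold groups, and \cite{St} on elements of stable commutator length $\frac1{12}$
in free products.

\begin{remark}
None of these bounds can be improved. Let $g=ab$, with letters $a,b$ from different factors.
By \eqref{flower}, equality occurs in Theorem~\ref{length} for every $k<N(g)$,
and the inequality fails for $k=N(g)$ when this is finite.
Theorem~\ref{main} fails at $k=2N(g)$ for every finite value of $N(g)$,
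already for connected sums of two lens spaces (Example~\ref{sharp}).
We do not obtain a classification for $k\ge 2N(g)$.
\end{remark}

We next consider torus decompositions. By \cite[Theorem 1.6]{IMT}, $\pi_1(M)$ can have
generalized torsion although no piece has any. The elements constructed there are conjugate
into the group of a decomposing torus, and \cite[Question 3.6]{IMT} asks whether this is
always so when the pieces have no generalized torsion.

\begin{theorem}
\label{torus}
Let $M$ be a compact orientable irreducible $3$--manifold with torus decomposition
$M_1\cup\cdots\cup M_n$ along a family of tori $\mathcal T$.
Assume that no $\pi_1(M_i)$ has a generalized torsion element,
and let $g$ be a generalized torsion element of $\pi_1(M)$.
\begin{enumerate}
\item The element $g$ is conjugate into $\pi_1(M_i)$ for some $i$.
\item If this $M_i$ is Seifert fibered, in particular if $M$ is a graph manifold,
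then $g$ is conjugate into $\pi_1(T)$ for some $T\in\mathcal T$.
\item There is such a pair $(M,g)$, with $M$ closed and having two hyperbolic pieces,
for which $g$ is not conjugate into $\pi_1(T)$ for any $T\in\mathcal T$.
\end{enumerate}
\end{theorem}

Section~\ref{free} contains the proofs for free products.
In place of stable commutator length we count regions in planar pictures
(Lemma~\ref{count}). This count is a version of those in \cite{Chen,IK},
and its idea goes back to Klyachko's car-crash lemma \cite{Kl}.
The additional step for Theorem~\ref{main} is to extract an equation from two of the regions,
and to solve it on the Bass--Serre tree.
Theorem~\ref{torus} is proved in Section~\ref{tori}.

\section{Products of conjugates in free products}
\label{free}

We use the normal form and conjugacy theorems for free products \cite[Chapter IV]{LS}
without further mention.

\subsection{Reduction to two factors}

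\begin{lemma}
It suffices to prove Theorems~\ref{length} and \ref{main} for free products of two groups.
\end{lemma}

\begin{proof}
Let $G=G_1*\cdots*G_n$, and regard $G*\langle t\rangle$, with $t$ of infinite order,
as a free product of two groups.
Define $\iota\colon G\to G*\langle t\rangle$ by $\iota(x)=t^jxt^{-j}$ for $x\in G_j$.
The homomorphism $\rho\colon G*\langle t\rangle\to G$ killing $t$ satisfies $\rho\iota=\mathrm{id}$.
If $g=g_1\cdots g_L$ is cyclically reduced and $L\ge2$, then $\iota(g)$ is conjugate to
$g_1t^{e_1}\cdots g_Lt^{e_L}$, where the integers $e_i\neq0$ depend only on the factors
containing the letters. So $\iota$ doubles the length of hyperbolic elements and preserves $N$.
It also sends elliptic elements to elliptic elements.

The inequality of Theorem~\ref{length} thus passes from $\iota(g)$ to $g$.
In the case of equality, $\iota(h)$ is conjugate to $\prod_i g_i^{m_i}t^{e_im_i'}$
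with $1\le m_i,m_i'\le k$.
Applying $\rho$, we see that $h$ is conjugate to $\prod_i g_i^{m_i}$,
which is cyclically reduced because $m_i<N(g)$.
Hence $\iota(h)$ is also conjugate to $\prod_i g_i^{m_i}t^{e_i}$.
It follows that $\sum|e_i|m_i'=\sum|e_i|$, so every $m_i'$ is $1$.
Therefore some $m_i\ge2$ if $k\ge2$.

If $g$ is a generalized torsion element of order $k$, then so is $\iota(g)$,
since $\rho\iota=\mathrm{id}$.
Torsion elements of $G*\langle t\rangle$ are conjugate into $G$, so $\rho$ preserves their orders.
Hence Theorem~\ref{main} also passes from $\iota(g)$ to $g$.
\end{proof}

From now on $G=A*B$. We fix a cyclically reduced word $g=g_1\cdots g_L$ with $L\ge2$,
and put $N=N(g)$. The length $L$ is even, and indices are read modulo $L$.

\subsection{Basic facts on pictures}

Take finitely many disjoint disks in an oriented $2$--sphere.
Divide the boundary of each disk into \emph{segments}, labelled in the positive direction
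by the letters of a cyclically reduced word of length at least two.
Join the division points in pairs by disjoint \emph{arcs} outside the disks,
so that the two segments on the same side of an arc have labels in the same factor.
The union of the disks and the arcs is a \emph{picture}.

A \emph{region} of a connected picture is a component of its complement.
It is an open disk, whose boundary runs alternately along segments, in their positive direction,
and along sides of arcs. The labels of these segments lie in one factor.
The region is \emph{regular} if their product, in this cyclic order, is trivial.

Let $X$ be obtained by joining a $K(A,1)$ to a $K(B,1)$ by an interval,
with the midpoint $*$ as base point. Then $\pi_1(X)=G$.
The following lemma is standard.

\begin{lemma}
\label{picture}
Let $w_1,\dots,w_r$ \textup{(}$r\ge1$\textup{)} be cyclically reduced words of length at least two.
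Suppose that $z=\prod_j x_jw_jx_j^{-1}$ is elliptic.
\begin{enumerate}
\item There is a connected picture with at most one irregular region,
whose disks are labelled by a nonempty subfamily of $w_1,\dots,w_r$.
\item If $z=1$, then one of the following holds.
\begin{enumerate}
\item There are two pictures as in \textup{(1)}, labelled by disjoint subfamilies.
\item There are a connected picture labelled by the whole family, and a map $\varphi$ to $X$
from the complement of the interiors of its disks, which sends each arc to $*$ and each segment
to a loop representing its label. In particular, all regions are regular.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
The equation gives a map $\varphi$ to $X$ from a sphere with $r+1$ holes,
whose boundary loops represent $w_1,\dots,w_r,z^{-1}$.
We may assume that the last loop misses $*$, that the others cross $*$ exactly between
consecutive letters, and that $\varphi$ is transverse to $*$. If $z=1$, we fill in the last hole.
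The first $r$ holes and the arc components of $\varphi^{-1}(*)$ form a picture.
A region of a component of this picture is regular if it contains no hole,
since its boundary is then null-homotopic in $X$.

Let $o$ be a point of the sphere. Among the components not containing $o$,
take one which is innermost as seen from $o$.
Then $o$ and all the other components lie in a single region of it.
Choosing $o$ in the last hole proves (1).
Now let $z=1$. If the picture is connected, we have (b).
Otherwise, choosing $o$ on the component just found gives a second one, and we have (a).
\end{proof}

\subsection{Pure regions}

On a disk labelled by $g$, the segment corresponding to $g_i$ and its terminal point
are said to have \emph{index} $i$.
A region is \emph{pure} if all its segments lie on disks labelled by $g$ and have the same index.
These segments then lie on different disks. Consequently,
\begin{equation}
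\label{pure}
\text{a regular pure region meets at least $N$ disks along segments.}
\end{equation}

\begin{lemma}
\label{count}
Let $\Lambda$ be a connected picture.
\begin{enumerate}
\item If all disks of $\Lambda$ are labelled by $g$, then $\Lambda$ has at least two pure regions.
If moreover at most one region is irregular, then $\Lambda$ has at least $N$ disks.
\item Suppose that $\Lambda$ has $k$ disks labelled by $g$, where $1\le k<N$,
and one further disk $D_0$, labelled by a word $w$.
If all regions are regular, then $h=w^{-1}$ satisfies the conclusions of Theorem~\ref{length}.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an arc \emph{inner} if it has no endpoint on $D_0$; in (1) every arc is inner.
Let $E$ be the number of inner arcs.
A side of an inner arc leads from a segment of some index $i$ to a segment of some index $i'$.
Its \emph{weight} is the residue of $i-i'$ in $\{0,\dots,L-1\}$.

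Suppose that an inner arc joins points of indices $i$ and $j$.
One side leads from index $i$ to $j+1$, and the other from $j$ to $i+1$.
Since $g_i$ and $g_{j+1}$ lie in the same factor, $i-j$ is odd.
So its residue $\delta$ is nonzero, and the two weights are $\delta-1$ and $L-\delta-1$.
The sum of all weights is therefore $E(L-2)$.
On the other hand, the weights around a region not meeting $D_0$ add up to a multiple of $L$,
which is zero only if the region is pure.

(1) Let there be $k$ disks and $c$ pure regions. Then $2E=kL$, and there are $E-k+2$ regions. Thus
\[ L(E-k)=E(L-2)\ge L(E-k+2-c), \]
and $c\ge2$. The second assertion follows from \eqref{pure}.

(2) Let $e$ be the number of arcs joining $D_0$ to another disk, so that $2E+e=kL$.
Let $\Lambda'$ be the union of the other disks and the inner arcs,
and let $\kappa\ge1$ be its number of components.
The complement of $\Lambda'$ has $E-k+\kappa+1$ components.
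One of them, say $O$, contains $D_0$. The others are regions of $\Lambda$,
and they are not pure by \eqref{pure}.
If $J$ is the total weight of the sides facing $O$, then
$E(L-2)\ge L(E-k+\kappa)+J$. Hence
\[ \|w\|\ge e\ge\kappa L+J\ge L. \]

Suppose that $\|w\|=L$. Then $e=L$, $\kappa=1$ and $J=0$.
So $O-D_0$ is an annulus, which the arcs from $D_0$ cut into $L$ regions,
each having exactly one segment on $D_0$.
Since $J=0$, the remaining segments of such a region have a common index.
An arc from $D_0$ ending at a point of index $i$ separates a region of index $i$
from a region of index $i+1$.
Thus the boundary of $O$ reads $g_1^{m_1}\cdots g_L^{m_L}$ with $1\le m_i\le k$,
and by regularity this word is conjugate to $w^{-1}$.
If $k\ge2$, then some inner arc has a side facing $O$, because $\Lambda'$ is connected.
The corresponding $m_i$ is at least $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{length}}

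\begin{proof}[Proof of Theorem~\ref{length}]
Since $k<N$, Lemmas~\ref{picture}(1) and \ref{count}(1) show that $h$ is hyperbolic.
Apply Lemma~\ref{picture}(2) to $k$ copies of $g$ and a cyclically reduced word $w$
conjugate to $h^{-1}$.
In case (a), one of the two pictures does not involve $w$, which contradicts Lemma~\ref{count}(1).
So we are in case (b), and Lemma~\ref{count}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{self}]
Suppose that a cyclically reduced word $g=g_1\cdots g_L$ with $L\ge2$,
in any number of factors, is such a product.
By Theorem~\ref{length}, it is conjugate to $g_1^{m_1}\cdots g_L^{m_L}$,
with all $m_i\ge1$ and some $m_j\ge2$.
Both words are cyclically reduced, so there is $r$ such that $g_{i+r}=g_i^{m_i}$ for all $i$.
Applying this $L$ times gives $g_j=g_j^m$, where $m=m_jm_{j+r}\cdots m_{j+(L-1)r}\ge2$.
This is impossible in a torsion-free group.
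\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The group $A*B$ acts on its Bass--Serre tree with trivial edge stabilizers.
Elliptic elements fix a vertex, and a hyperbolic element $x$ translates an axis by $\|x\|$.

\begin{lemma}
\label{axes}
Let $x,y$ be hyperbolic, and suppose that $xy$ is elliptic and nontrivial.
Then their axes intersect in a path of length exactly $\min\{\|x\|,\|y\|\}$,
along which $x$ and $y$ translate in opposite directions.
\end{lemma}

\begin{proof}
Let $xy$ fix the vertex $o$, and put $o'=yo=x^{-1}o$.
The path $[o,o']$ meets the axes of $x$ and $y$ exactly in its central subpaths of lengths
$\|x\|$ and $\|y\|$, and both $x^{-1}$ and $y$ translate towards $o'$.
This proves the lemma when $\|x\|\ne\|y\|$.
When $\|x\|=\|y\|$, a longer intersection would contain an edge fixed by $xy$,
forcing $xy=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{picture}(2) to $k$ copies of $g$.
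Case (a) would give $k\ge2N$ by Lemma~\ref{count}(1).
So we have a connected picture with $k$ disks and a map $\varphi$ as in (b).
By Lemma~\ref{count}(1), it has two distinct pure regions $P$ and $Q$.
Below, a disk \emph{meets} a region if one of its segments borders that region.
Let $P$ meet $p$ disks, let $Q$ meet $q$ disks, and let $s$ disks meet both.
By \eqref{pure},
\begin{equation}
\label{majority}
p,q\ge N,\qquad\text{hence}\qquad p+q>k .
\end{equation}
Thus $s\ge1$, and so $P$ and $Q$ have different indices.
After a cyclic permutation, we may write
\[ g=aubv, \]
where $a$ and $b$ are the letters at these indices, and $u,v$ are possibly empty words.
We have $a^p=b^q=1$. Put
\[ U=uva,\qquad V=ubv. \]

\begin{claim}
\label{elliptic}
If $U$ or $V$ is elliptic, then $g$ is a product of two elements of order $k$.
\end{claim}

\begin{proof}
Exchanging $P$ and $Q$ exchanges $U$ and $V$ up to conjugacy, so we may assume that $V$ is elliptic.
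Join a point of $P$ to the midpoints of its $p$ segments by a star inside $P$,
and let $\Theta_P$ be the union of this star and the disks meeting $P$.
The complement of $\Theta_P$ is an open disk containing the other $k-p$ disks.
Push the parts of its boundary lying in the closure of $P$ onto the arcs bounding $P$.
This shows that $\varphi$ sends the boundary to a loop representing $V^p$.
Hence the elliptic element $V^{-p}$ is a product of $k-p$ conjugates of $g$.
As $k-p<N$, Theorem~\ref{length} forces $k=p$. So $g=aV$ with $a^k=V^k=1$.

The reduced word $V$ is elliptic, so it is conjugate to its middle letter.
The orders of $a$ and $V$ are therefore at least $N>k/2$. Since they divide $k$, they equal $k$.
\end{proof}

\begin{claim}
\label{equation}
There are integers $\alpha,\beta\ge0$ such that $\alpha+\beta+1\le k$ and
\[ u(vau)^\beta\,v(ubv)^\alpha=1. \]
\end{claim}

\begin{proof}
Define $\Theta_Q$ in the same way as $\Theta_P$.
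The union $\Theta=\Theta_P\cup\Theta_Q$ is connected, because $s\ge1$.
Shrinking its disks to points gives a plane graph with $2+p+q-s$ vertices and $p+q$ edges.
So the complement of $\Theta$ consists of $s$ open disks.
By \eqref{majority}, the number $k-(p+q-s)$ of disks of the picture outside $\Theta$ is less than $s$.
Hence some complementary component contains none of them,
and $\varphi$ sends its boundary to a null-homotopic loop.

We read the boundary of any complementary component, after pushing it onto the arcs
bounding $P$ and $Q$ as above.
Suppose that it has just read $u$ on a disk meeting both regions.
It then passes around $Q$, reading $vau$ on each disk meeting only $Q$,
until it reaches a disk meeting both, where it reads $v$.
Next it passes around $P$, reading $ubv$ on each disk meeting only $P$,
until it reaches a disk meeting both, where it reads $u$ again.
Since $s\ge 1$, every boundary reads $u$ on at least one disk meeting both regions.
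There are $s$ boundaries and $s$ such disks, so each boundary does this exactly once.
Its word therefore has the stated form,
where $\alpha$ and $\beta$ count distinct disks meeting only $P$ and only $Q$, respectively.
In particular, $\alpha+\beta+s\le k$.
\end{proof}

By Claim~\ref{elliptic}, we may assume that $U$ and $V$ are hyperbolic.
Exchanging $P$ and $Q$ if necessary, we may also assume that $\alpha\le\beta$.
Put $d=uv$ and $y=ubu^{-1}$, so that $U=da$ and $V=yd$.
Claim~\ref{equation} says that $U^\beta dV^\alpha=1$. Hence
\begin{equation}
\label{three}
d^{-1}=V^\alpha U^\beta,\qquad a=V^\alpha U^{\beta+1},\qquad y=V^{\alpha+1}U^\beta .
\end{equation}
Here $a$ and $y$ are nontrivial elements of finite order.

\begin{claim}
\label{alpha}
The element $d$ is elliptic, and $\alpha=1$.
\end{claim}

\begin{proof}
We have $\alpha\ge1$, for otherwise $a=U^{\beta+1}$ would be hyperbolic.
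Apply Lemma~\ref{axes} to the last two equations of \eqref{three}.
The axes of $U$ and $V$ meet, with opposite directions, in a path $I$ of finite length
\[ \Delta=\min\{\alpha\|V\|,(\beta+1)\|U\|\}=\min\{(\alpha+1)\|V\|,\beta\|U\|\}. \]
The two expressions give $\Delta\le\alpha\|V\|$ and $\Delta\le\beta\|U\|$, and therefore
\[ \Delta=\alpha\|V\|=\beta\|U\|. \]
So $U^\beta$ moves one endpoint of $I$ to the other, and $V^\alpha$ moves it back.
Thus $d$ is elliptic.

Suppose that $\alpha\ge2$, and let $\epsilon$ be the first edge of $I$ in the direction of $U$.
If $\alpha=\beta=2$, then $U\epsilon=V^{-1}\epsilon$, so $U=V^{-1}$.
Otherwise $\Delta>\|U\|+\|V\|$, so $UV^{-1}\epsilon=V^{-1}U\epsilon$, and $U$ commutes with $V$.
In both cases the axes coincide, contradicting the finiteness of $\Delta$.
\end{proof}

Since $U=da$ is hyperbolic, the elliptic elements $a$ and $d$ have no common fixed vertex.
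As edge stabilizers are trivial, they generate the free product
$\langle a\rangle*\langle d\rangle$.
The equation $U^\beta dV=1$ gives
\[ y^{-1}=d(da)^\beta d, \]
which is conjugate to $d^3a(da)^{\beta-1}$. This element has finite order, so $d^3=1$.

If $\beta\ge2$, then $y^{-1}$ is conjugate to $a^2d(ad)^{\beta-2}$, and so $a^2=1$.
But then $N=2$ and $k\le3$, whereas $k\ge\alpha+\beta+1\ge4$.
Hence $\beta=1$, and $y=d^{-1}a^{-1}d$. We obtain
\[ g=ayd=(ad^{-1}a^{-1})\,d^{-1}, \]
a product of two elements of order $3$.
Finally, $k\le3$ by \eqref{flower}, and $k\ge\alpha+\beta+1=3$. So $k=3$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
The group $\pi_1(M)$ is the free product of the $\pi_1(M_i)$.
If the given element $g$ is hyperbolic, then $N(g)\ge N$ and Theorem~\ref{main} applies.
If $g$ is conjugate to an element of $\pi_1(M_i)$, then, as in \cite{IMT}, the retraction onto
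$\pi_1(M_i)$ shows that this element is a generalized torsion element there.
\end{proof}

\begin{example}
\label{sharp}
Let $N\ge2$ be an integer.

(1) Let $g=aba^{-2}b^{-2}$ in $\langle a\rangle*\langle b\rangle$, where $a$ and $b$ have order $2N$.
(For odd $N$ we may instead take $a$ and $b$ of order $N$.) Then $N(g)=N$.
The element $g$ is conjugate to both $a^{-2}\cdot b^{-2}ab$ and $b^{-2}\cdot aba^{-2}$.
Here $b^{-2}ab$ is conjugate to $ab^{-1}$, and $aba^{-2}$ is conjugate to $(ab^{-1})^{-1}$.
By \eqref{flower}, each of $(ab^{-1})^{\pm N}$ is a product of $N$ conjugates of $g$.
So $g$ is a generalized torsion element of order at most $2N$.

A hyperbolic product of two elliptic elements is conjugate to a cyclically reduced word
$xwx'w^{-1}$, with letters $x,x'$.
Since neither pair of opposite letters of $g$ is an inverse pair, $g$ is not such a product.
By Theorem~\ref{main}, its order is exactly $2N$.

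(2) Let $g=ab$ in $\langle a\mid a^N\rangle*\langle b,c\mid cbc^{-1}b\rangle$.
By \eqref{flower}, $b^N$ is a product of $N$ conjugates of $g$, and $b^N$ is conjugate to its inverse.
The image of $g$ in the torsion-free second factor is nontrivial,
so $g$ is not a product of any number of torsion elements.
Thus $g$ is again a generalized torsion element of order exactly $2N=2N(g)$.
\end{example}

\section{Generalized torsion elements and decomposing tori}
\label{tori}

We now prove the three assertions of Theorem~\ref{torus} in turn.
Its hypotheses imply that $\mathcal T$ is nonempty.

\subsection{Reduction to a single piece}

A subgroup $C$ of a group $H$ is \emph{relatively torsion-free} if
$xc_1xc_2\cdots xc_k\ne1$ for all $x\in H-C$, $k\ge1$ and $c_1,\dots,c_k\in C$.
We use two results on stable commutator length.

\begin{theorem}
\label{scl}
\begin{enumerate}
\item \textup{(Chen--Heuer \cite{CH})}
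Let a group act on a tree without inversions, with each edge stabilizer relatively torsion-free
in the stabilizers of its endpoints. Then $\mathrm{scl}(g)\ge\frac12$ if $g$ fixes no vertex.
\item \textup{(\cite[Theorem 2.4]{IMT})}
A generalized torsion element $g$ satisfies $\mathrm{scl}(g)<\frac12$.
\end{enumerate}
\end{theorem}

Cai and Clay \cite{CC} combined these results to study amalgams.
We show that in our situation the condition on edge stabilizers is automatic,
using a commutator identity familiar from the study of knot groups \cite{NR}.

\begin{proof}[Proof of Theorem~\ref{torus}\,\textup{(1)}]
Let $T$ be a boundary torus of $M_i$ coming from $\mathcal T$, and put $C=\pi_1(T)$, $H=\pi_1(M_i)$.
By Theorem~\ref{scl}, it is enough to show that $C$ is relatively torsion-free in $H$.

First we recall why $C$ is its own centralizer.
The manifold $M_i$ is aspherical and has boundary, so $H$ has cohomological dimension at most two.
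If $x$ centralizes $C$, then $C'=\langle C,x\rangle$ is therefore isomorphic to $\mathbb Z^2$.
In the covering $W$ of $M_i$ with group $C'$, the torus $T$ lifts to a boundary component,
which represents $[C':C]$ times a generator of $H_2(W)\cong\mathbb Z$.
As this class is nonzero, $W$ is noncompact or has another boundary component.
So a proper ray or arc has intersection number $\pm1$ with it, and $C'=C$.

Now suppose that $xc_1\cdots xc_k=1$ with $x\notin C$, and choose $z\in C$ not commuting with $x$.
With $[x,z]=xzx^{-1}z^{-1}$, we have $[xc_j,z]=[x,z]$ and
$[x'x'',z]=x'[x'',z]x'^{-1}[x',z]$.
Hence $1=[xc_1\cdots xc_k,z]$ is a product of $k$ conjugates of $[x,z]\ne1$.
This contradicts the hypothesis on $H$.
\end{proof}

\subsection{Seifert fibered pieces}

\begin{lemma}
\label{surface}
Let $F$ be a compact orientable surface, and let $c\in\Phi=\pi_1(F)$ represent a boundary component.
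If a nonempty product of conjugates of $x\in\Phi$ equals $c^m$,
then $x$ is conjugate into $\langle c\rangle$.
\end{lemma}

\begin{proof}
We may assume $x\ne1$. Free groups have no generalized torsion, so $c^m\neq1$.

If $\partial F$ is disconnected, then $\Phi=\langle c\rangle*\Phi'$ with $\Phi'$ free.
By Theorem~\ref{length}, $x$ is conjugate into a factor.
The retraction onto $\Phi'$ shows that this factor is not $\Phi'$.

Suppose that $\partial F$ is connected, so that $c=\prod_j[a_j,b_j]$ in a basis of $\Phi$.
Replacing $x$ by a root, we may assume that $x$ is not a proper power.
Let $R$ be its normal closure.
The one-relator group $\Phi/R$ is torsion-free \cite[Section II.5]{LS}, so $c\in R$.
Hence $c\equiv x^e$ modulo $[\Phi,R]$ for some integer $e$.
Abelianizing the hypothesis gives $x\in[\Phi,\Phi]$, so $[\Phi,R]\subset[\Phi,[\Phi,\Phi]]$.
Since $c$ is primitive in the free abelian group $[\Phi,\Phi]/[\Phi,[\Phi,\Phi]]$, we get $e=\pm1$.

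It follows that the image $\overline R$ of $R$ in the closed surface group
$\Sigma=\Phi/\langle\!\langle c\rangle\!\rangle$ satisfies $\overline R=[\Sigma,\overline R]$.
As $\Sigma$ is residually nilpotent \cite{Ba}, $\overline R$ is trivial.
So $x$ and $c$ have the same normal closure in $\Phi$.
By a theorem of Magnus \cite[Section II.5]{LS}, this implies that $x$ is conjugate to $c^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}\,\textup{(2)}]
We may assume that $g\in\pi_1(M_i)$.
There is a map $f$ to $M$ from a sphere with at least one hole,
sending the boundary of each hole to a fixed loop in the interior of $M_i$ representing $g$.
Choose $f$ transverse to $\mathcal T$, with as few circles in $f^{-1}(\bigcup\mathcal T)$ as possible.
There is at least one circle, because $\pi_1(M_i)$ has no generalized torsion.
Take a disk in the sphere bounded by an innermost circle.
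It contains a hole, since otherwise the incompressibility of the tori would allow us
to redefine $f$ near the disk and remove the circle.
Therefore a nonempty product of conjugates of $g$ in $\pi_1(M_i)$ lies in $\pi_1(T)$,
for a boundary torus $T$ of $M_i$ coming from $\mathcal T$.

The group of a Seifert fibered manifold is bi-orderable if it has no generalized torsion \cite{MT}.
By \cite[Theorem 1.5]{BRW}, an orientable Seifert fibered manifold with nonempty boundary
and bi-orderable group is a product $F\times S^1$ with $F$ orientable.
So $\pi_1(M_i)=\pi_1(F)\times\mathbb Z$ and $\pi_1(T)=\langle c\rangle\times\mathbb Z$,
where $c$ represents a component of $\partial F$.
Now apply Lemma~\ref{surface} to the projection of $g$ to $\pi_1(F)$.
\end{proof}

\subsection{Construction of a generalized torsion element away from the tori}

\begin{proof}[Proof of Theorem~\ref{torus}\,\textup{(3)}]
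Let $Y$ be the exterior of the figure-eight knot. We use the standard presentation (see \cite{Ri})
\[ \pi_1(Y)=\langle a,b\mid wa=bw\rangle,\qquad w=a^{-1}bab^{-1}, \]
with meridian $a$ and longitude $\lambda=b^{-1}aba^{-2}bab^{-1}$.
This group is bi-orderable \cite{PR}, so it has no generalized torsion.
Put $g=ab^{-1}ab$, a product of two conjugates of $a$. Since $a$ commutes with $\lambda$,
\begin{equation}
\label{klein}
a^4\lambda=a^2\lambda a^2=(aga^{-1})\,(a^{-1}b\,g\,b^{-1}a).
\end{equation}

Let $Y'$ be a second copy of $Y$, with corresponding elements $a',\lambda',g'$.
The pairs $(a',a'^4\lambda')$ and $(a^4\lambda,a^{-1})$ are bases of the peripheral groups.
So we can glue $Y$ and $Y'$ along a torus $T$ in such a way that
\[ a'=a^4\lambda,\qquad a'^4\lambda'=a^{-1}. \]
The result is a closed orientable irreducible manifold $M$,
whose torus decomposition has the two hyperbolic pieces $Y$ and $Y'$.

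\begin{claim}
The element $g$ is a generalized torsion element of order $17$ in $\pi_1(M)$.
\end{claim}

\begin{proof}
By \eqref{klein} for $Y'$, the element $a^{-1}$ is a product of two conjugates of $g'$,
hence of four conjugates of $a'$.
By \eqref{klein} for $Y$, it is then a product of eight conjugates of $g$.
So $g^{-1}$ is a product of sixteen conjugates of $g$.
On the other hand, $H_1(M)\cong\mathbb Z_{17}$ is generated by $[a]$, and $[g]=2[a]$.
Thus $g\neq1$, and no shorter nonempty product of conjugates of $g$ is trivial.
\end{proof}

\begin{claim}
The element $g$ is not conjugate into $\pi_1(T)$ in $\pi_1(M)$.
\end{claim}

\begin{proof}
Suppose that it is. Then $g$ fixes an edge of the Bass--Serre tree,
as well as the vertex stabilized by $\pi_1(Y)$. So it fixes an edge at this vertex,
and is conjugate into $\pi_1(T)$ already in $\pi_1(Y)$.
For $\zeta=e^{\pi i/3}$, direct multiplication shows that
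\[ a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix} \]
defines a representation $\pi_1(Y)\to\mathrm{SL}_2(\mathbb C)$,
in which $g$ has trace $2-\zeta^2\ne\pm2$.
But elements of $\pi_1(T)$ commute with $a$, and hence have trace $\pm2$.
\end{proof}

The pair $(M,g)$ therefore has all the required properties.
\end{proof}

\begin{remark}
The identity \eqref{klein} reflects the once-punctured Klein bottle spanned by the figure-eight knot.
Cai and Clay \cite{CC} glued the same two pieces differently,
to obtain a group with no generalized torsion at all.
\end{remark}

Two problems on free products are left open by our arguments.

\begin{question}
\begin{enumerate}
\item Is there an algorithm which recognizes the generalized torsion elements, of all orders,
in a free product of finite groups?
\item Let $g$ be a hyperbolic element in a free product of torsion-free groups.
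If a product of $p$ conjugates of $g$ and $q$ conjugates of $g^{-1}$ is trivial, must $p=q$?
Theorem~\ref{length} and Corollary~\ref{self} prove this when $\min\{p,q\}\le1$.
\end{enumerate}
\end{question}

\end{document}
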